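# Exact Steady State near the Critical Exceptional Point of the Nonequilibrium O(2) Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a critical exceptional point (CEP), a Goldstone mode loses its friction while the noise stays finite. A diagrammatic resummation predicts that in $d<4$ a static order which survives the resulting fluctuations starts to rotate through a first-order transition. We solve the $O(2)$ phase dynamics exactly in the limit where propagation is much faster than damping, taken before the infinite-volume limit. At fixed mean rotation frequency the steady state is then an explicit Gibbs measure, for all stable values of the two nonlinear dampings $g_1$ and $g_2$. We prove that the CEP is never reached in $d=3$ and $d=4$. For $g_1=g_2$ we obtain the complete first-order transition; at weak coupling in $d=3$ the correlation length jumps by the universal factor $3.813$. For $g_2<0$ or $g_2>g_1$ we find a third outcome: every steady rotation needs an external torque, and the transition leads to traveling bands of opposite chirality. The standard $O(2)$ Langevin model has $g_2<0$ in the regime where the jump to rotation was expected. For $N>2$ we identify a two-loop singularity stronger than those considered so far.

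## I. Introduction

Driven many-body systems can order in ways that no free energy describes. A simple example is an order parameter that breaks a continuous symmetry and then begins to move along its manifold of degenerate states. This happens in nonreciprocal active matter, driven condensates and driven magnets [1–3]. At the onset of the motion a damped mode coalesces with the Goldstone mode, which defines a critical exceptional point (CEP). Phase fluctuations there grow as $k^{-4}$ at small momentum $k$ [2].

Zelle, Daviet, Rosch and Diehl [1] included interactions by resumming Dyson-Schwinger equations. For $d<4$ they found two outcomes: the order melts, or rotation sets in discontinuously, as in Brazovskii's mechanism [4]. They inferred the discontinuity from a negative quartic vertex in a potential truncated at sixth order. A recent review still gives this picture [5], and a numerical study in one dimension lists its test in $d=3$ as open [6]. Other later work concerns the transition out of the disordered phase, scaling inside the rotating phase [7], and self-propelled domain walls [8].

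Two questions remain. Can the discontinuity be established and computed without truncation? And is the state beyond it really a uniform rotation, as an expansion in a uniform frequency assumes?

In this work we answer both in a solvable limit, using resonant stochastic averaging [9]. Two ingredients have precedents. Square waves are known to emerge from the noiseless one-dimensional wave equation with Rayleigh damping [10]. Gibbs measures with solvable first-order transitions occur in noisy multimode lasers [11].

### A. Key results and synopsis

*Model –* We study the $N=2$ phase equation of Ref. [1],

$$
\partial_t^2\theta-v^2\nabla^2\theta+(\delta-\nabla^2)\partial_t\theta+a(\partial_t\theta)^3+b\,v^2(\nabla\theta)^2\partial_t\theta=h+\xi. \tag{1}
$$

Here $\xi$ is white noise of variance 2 and $h$ is a uniform torque. In terms of the rescaled couplings of Ref. [1], $a=g_1/6$ and $b=g_2/2$. We write

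$$
g=3a+b,\qquad \kappa=a+b,\qquad \eta=\frac{2g^2}{9\kappa}. \tag{2}
$$

We assume $a>0$ and $\kappa>0$, so that uniform rotations and traveling waves both saturate. The order parameter $\Pi$ is the spatial mean of $\partial_t\theta$.

*Solvable limit –* In units of the correlation length and the damping time, the velocity is $v/\sqrt\delta$, which diverges at the CEP. The resummation of Ref. [1] rests on the same large parameter. We place Eq. (1) on a torus of generic shape, with size $L$, volume $V$ and momentum cutoff $\Lambda$, in $d\ge3$. We take $v\to\infty$, then $t\to\infty$, then $L\to\infty$. For $g_1=g_2$ we leave $\Pi$ free. Otherwise we hold it fixed and compute the required torque $h(\Pi)$, which plays the role of the derivative of the effective potential.

*Phase transitions –* In this limit we prove three statements.

(I) In $d=3$ and $d=4$ the renormalized damping has a positive lower bound, uniformly in $\delta$ and $\Pi$. Rotation cannot grow continuously out of the static state for any couplings.

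(II) For $g_1=g_2$ there is exactly one transition from static to rotating order, and we give its exact potential. It is first order in $d=3,4$. In $d>4$ it is first order only above an explicit coupling.

(III) For $g_2<0$ or $g_2>g_1$, and for every $\delta$ and $\Pi\neq0$,

$$
\frac{h(\Pi)}{\Pi}\ \ge\ \frac{2b(b-3a)}{9\kappa}\,\Pi^2>0. \tag{3}
$$

There is thus no torque-free rotating phase. In $d=3,4$ the static state instead jumps into a state of traveling bands. For $g_2<0$ we prove this jump at weak coupling.

*Larger $N$ –* For $N>2$ we show in perturbation theory that the curvature of the order parameter manifold causes an antidamping more singular than the terms in Ref. [1].

Section II shows where the window $0\le g_2\le g_1$ comes from. Section III derives the steady state, and Sec. IV its thermodynamic limit and statement (I). Section V proves (II) and (III), and Sec. VI returns to the $O(N)$ Langevin model.

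## II. Warmup: traveling pulses without noise

Set $h=\xi=0$ and $\delta=-a\Pi^2$, so that $\theta=\Pi t$ is a solution. Add a profile $\Theta(x-vt)$ and let $f=-v\Theta'$. The wave operator annihilates the profile, and Eq. (1) becomes

$$
f''=2a\Pi^2f+g\Pi f^2+\kappa f^3 .
$$

A localized solution obeys $f'^2=f^2\big(2a\Pi^2+\tfrac23g\Pi f+\tfrac12\kappa f^2\big)$. It exists precisely when the bracket has two distinct real roots, that is, when $g^2-9a\kappa=b(b-3a)>0$. It is then

$$
f=-\frac{6a\Pi}{g+\sqrt{b(b-3a)}\,\cosh\!\big[\sqrt{2a}\,\Pi\,(x-vt)\big]}. \tag{4}
$$

This pulse is exact at finite $v$ in infinite space. Its amplitude is comparable to $\Pi$, so linear stability analysis misses it. We will find that rotation disappears from the steady state for exactly those couplings at which the pulse exists.

## III. Averaged dynamics and emergent detailed balance

### A. Decomposition into rays

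Every nonzero lattice momentum is a positive multiple of a unique primitive one, $\mathbf k_m$. We call the set $\{n\mathbf k_m: n\ge1\}$ a *ray* and denote its direction by $\mathbf e_m$. We change variables according to

$$
\partial_t\theta=\Pi+\sum_m f_m(s_m),\qquad v\nabla\theta=-\sum_m\mathbf e_mf_m(s_m), \tag{5}
$$

where

$$
s_m=\mathbf k_m\!\cdot\mathbf x-v|\mathbf k_m|t,\qquad f_m(s)=\frac1{\sqrt{2V}}\sum_{n\ge1}\big(\psi_{n\mathbf k_m}e^{ins}+\text{c.c.}\big).
$$

An overbar denotes the average over $s$. We define the intensities and the flux

$$
I_m=\overline{f_m^2},\qquad C=\sum_mI_m=\frac1V\sum_{\mathbf k}|\psi_{\mathbf k}|^2,\qquad \mathbf J=\sum_m\mathbf e_mI_m .
$$

Let $\mathcal F$ be the sum of the three damping terms in Eq. (1). The amplitudes obey, exactly,

$$
\dot\psi_{n\mathbf k_m}=\frac1{\sqrt{2V}}\int_{\mathbf x}e^{-ins_m}(\xi-\mathcal F). \tag{6}
$$

In App. A we prove that, as $v\to\infty$, the drift may be averaged over the $s_m$ as if they were independent uniform angles.

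To carry out the average for ray $m$, write $\partial_t\theta=\Pi+f_m+X$ and $-v\nabla\theta=\mathbf e_mf_m+\mathbf Y$. The contributions $X$ and $\mathbf Y$ of the other rays have zero mean. Both $X^2$ and $\mathbf Y^2$ average to $C-I_m$, and $X\mathbf Y$ averages to $\mathbf J-\mathbf e_mI_m$. Their third moments do not depend on $s_m$ and drop out of Eq. (6). Since $g+2b=3\kappa$, we obtain

$$
2\partial_tf_m=-\big[\delta+3a\Pi^2-k_m^2\partial_s^2+gC+2b\,\mathbf e_m\!\cdot\mathbf J-3\kappa I_m\big]f_m-g\Pi f_m^2-\kappa f_m^3+\text{noise}, \tag{7}
$$

projected on the retained nonzero harmonics. For the uniform mode the same average gives

$$
\dot\Pi=h-\mathcal T+\zeta_0,\qquad \mathcal T=\delta\Pi+a\Pi^3+g\Pi C+\kappa\sum_m\overline{f_m^3}, \tag{8}
$$

where the white noise $\zeta_0$ has variance $2/V$.

### B. Steady state

Equation (7) is a gradient flow, $\dot\psi_{\mathbf k}=-\frac V2\,\partial\mathcal H/\partial\psi^*_{\mathbf k}+\zeta_{\mathbf k}$, with independent complex white noises of unit variance and

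$$
\begin{aligned}
\mathcal H={}&\frac1V\sum_{\mathbf k}k^2|\psi_{\mathbf k}|^2+(\delta+3a\Pi^2)C+\frac g2C^2+b\mathbf J^2\\
&+\sum_m\Big[\frac{2g}3\Pi\,\overline{f_m^3}+\frac\kappa2\big(\overline{f_m^4}-3I_m^2\big)\Big].
\end{aligned}\tag{9}
$$

The quartic part is positive definite (App. B). At fixed $\Pi$ the process therefore relaxes to the unique steady state $\propto e^{-V\mathcal H}$. The mean torque that holds $\Pi$ fixed is $\langle\mathcal T\rangle$.

To release $\Pi$, compare $\mathcal T$ with $\partial_\Pi\mathcal H=6a\Pi C+\frac23g\sum_m\overline{f_m^3}$. The two coefficients match if $g=6a$ and $\kappa=2g/3$, and both conditions reduce to $b=3a$. For $g_1=g_2$ and constant $h$, the joint steady state is thus

$$
\mathcal P(\Pi,\psi)\propto\exp\Big[-V\Big(\mathcal H+\frac\delta2\Pi^2+\frac a4\Pi^4-h\Pi\Big)\Big]. \tag{10}
$$

This is detailed balance for the wave envelopes. The weight is not a function of the wave energy, and the occupation of the modes remains nonthermal.

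## IV. Thermodynamic limit

### A. Variational principle

We call a ray *heavy* if $\max_s|f_m|>L^{-1/4}$, and *light* otherwise. Split $C=c+S$ and $\mathbf J=\mathbf j+\mathbf P$, where $(c,\mathbf j)$ come from light rays and $(S,\mathbf P)$ from heavy ones. With $\int_{\mathbf k}=\int_{k<\Lambda}d^dk/(2\pi)^d$, define

$$
\ell(\mu,\boldsymbol\nu)=\int_{\mathbf k}\ln(k^2+\mu+\boldsymbol\nu\cdot\hat{\mathbf k}),\qquad
\Phi(c,\mathbf j)=\sup_{\mu\ge|\boldsymbol\nu|}\big[\ell-\mu c-\boldsymbol\nu\cdot\mathbf j\big]. \tag{11}
$$

On the domain $|\mathbf j|<c$, $|\mathbf P|\le S$, let

$$
\mathcal G=\Phi(c,\mathbf j)+(\delta+3a\Pi^2)C+\frac g2C^2+b\mathbf J^2-\frac\kappa2(S^2+\mathbf P^2)-\eta\Pi^2S. \tag{12}
$$

In App. B we prove that

$$
\lim_{L\to\infty}-\frac1V\ln\int\prod_{\mathbf k}\frac{d^2\psi_{\mathbf k}}{\pi}\,e^{-V\mathcal H}=\min\mathcal G, \tag{13}
$$

and that $(c,\mathbf j,S,\mathbf P)$ concentrates on the minimizers. We also show there that the torque is

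$$
h=\Pi\Big(\mu-2a\Pi^2-\frac{2g}3S\Big), \tag{14}
$$

where from now on

$$
\mu=\delta+3a\Pi^2+gC,\qquad \boldsymbol\nu=2b\mathbf J. \tag{15}
$$

When $S>0$, the heavy rays form one square wave or two counterpropagating ones. We call these *bands*. At $\Pi=0$ each consists of slabs that rotate in opposite senses, separated by walls moving at speed $v$.

By Eq. (7), a light mode has damping $k^2+\mu+\boldsymbol\nu\cdot\hat{\mathbf k}$. Thus $\mu$ is the direction-averaged renormalized damping, called $\bar\delta$ in Ref. [1], and the CEP is $\mu=0$. At a minimizer, $\mu\ge|\boldsymbol\nu|$ and

$$
(c,\mathbf j)=\nabla\ell=\int_{\mathbf k}\frac{(1,\hat{\mathbf k})}{k^2+\mu+\boldsymbol\nu\cdot\hat{\mathbf k}}. \tag{16}
$$

To see this, note that stationarity in $(c,\mathbf j)$ makes the pair (15) attain the supremum in Eq. (11). Hence $(c,\mathbf j)=\nabla\ell+(c',\mathbf j')$, with $|\mathbf j'|\le c'$ and $\mu c'+\boldsymbol\nu\cdot\mathbf j'=0$. Moving $(c',\mathbf j')$ into $(S,\mathbf P)$ leaves $\Phi$, $C$ and $\mathbf J$ unchanged. It lowers $\mathcal G$ unless $c'=0$.

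### B. The CEP is never reached

We introduce

$$
c_0=\int_{\mathbf k}\frac1{k^2},\qquad \Delta(\mu)=\int_{\mathbf k}\frac{\mu}{k^2(k^2+\mu)},\qquad \tau=\delta+gc_0 .
$$

The function $\Delta$ is increasing and strictly concave, and $\Delta'(0)=\infty$ exactly when $d\le4$. The parameter $\tau$ measures the distance from the would-be CEP. For $\Phi_0(c)=\Phi(c,0)$, Eq. (11) gives

$$
\Phi_0(c_0-\epsilon)-\Phi_0(c_0)=\int_0^\epsilon\Delta^{-1}(y)\,dy=o(\epsilon^2)\qquad(d=3,4). \tag{17}
$$

Take any minimizer and move intensity $\epsilon$ from $c$ to $S$, at fixed $\mathbf j$ and $\mathbf P$. The change of $\mathcal G$ is at most

$$
\Phi(c-\epsilon,\mathbf j)-\Phi(c,\mathbf j)-\frac\kappa2\epsilon^2 .
$$

By Eq. (17) we can fix $\epsilon$ so that this is negative at $(c_0,0)$. By continuity it is negative in a neighborhood of that point, which therefore contains no minimizer. But Eq. (16) places $(c,\mathbf j)$ in that neighborhood whenever $\mu$ is small. Hence

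$$
\mu\ge\mu_0>0, \tag{18}
$$

with $\mu_0$ depending only on $\kappa$, $\Lambda$ and $d$.

By Eq. (14), a torque-free state with $\Pi\ne0$ has $2a\Pi^2+\frac23gS\ge\mu_0$. It lies a finite distance from the static state $\Pi=S=0$. This proves (I).

## V. Fluctuation-induced transitions

### A. Potential picture

Both transitions are governed by one family of functions. For $0<\sigma<g$ and $S\geq0$, let

$$
W_\sigma(S)=\min_c\Big[\Phi_0(c)+\delta(c+S)+\frac g2(c+S)^2\Big]-\frac\sigma2S^2 .
$$

Its derivative is

$$
W'_\sigma(S)=\mu(S)-\sigma S,\qquad \mu+g\Delta(\mu)=\tau+gS, \tag{19}
$$

with $\mu=0$ when $\tau+gS\le0$.

Since $\Delta$ is concave, $W_\sigma'$ is convex, so $W_\sigma$ has at most one local minimum at $S>0$. Moreover, $W'_\sigma$ increases with $\tau$, is positive at large $S$, and is positive everywhere when $\delta\ge0$. For $\tau>0$ the point $S=0$ is a strict local minimum. At $\tau=0$, the function $W_\sigma$ initially decreases if

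$$
g\Delta'(0)>g/\sigma-1. \tag{20}
$$

Under this condition there is a unique $\tau_c(\sigma)>0$ at which the global minimum jumps from zero to a positive $S$. If Eq. (20) fails, the minimum leaves $S=0$ continuously at $\tau=0$.

For $b\ge3a$ we can reduce $\mathcal G$ to $W_\kappa$. Choose a unit vector $\mathbf e$ along $\mathbf P$, and let $z=\hat{\mathbf k}\cdot\mathbf e$. By concavity,

$$
\ln(k^2+\mu+\nu z)\ge\sum_\pm\frac{1\pm z}2\ln(k^2+\mu\pm\nu).
$$

Inserting this in Eq. (11) with $\boldsymbol\nu=\nu\mathbf e$ gives $\Phi(c,\mathbf j)\ge\frac12\sum_\pm\Phi_0(c\pm\mathbf j\cdot\mathbf e)$. Since $b\ge g/2$, we also have $\frac g2C^2+b\mathbf J^2\ge\frac g4\sum_\pm(C\pm\mathbf J\cdot\mathbf e)^2$. Therefore

$$
\mathcal G\big|_{\Pi=0}\ge\tfrac12\big[W_\kappa(S+|\mathbf P|)+W_\kappa(S-|\mathbf P|)\big]\qquad(b\ge3a). \tag{21}
$$

Equality holds for $\mathbf j=\mathbf P=0$ and optimal $c$.

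### B. Onset of rotation for $g_1=g_2$

Here $g=6a=g_1$, $\kappa=2g/3$ and $\eta=2a$. Expanding the squares shows that $\mathcal G+\frac\delta2\Pi^2+\frac a4\Pi^4$ equals $\mathcal G|_{\Pi=0}$ with $S$ replaced by $S+\Pi^2/2$.

Put $\Sigma_\pm=S+\Pi^2/2\pm|\mathbf P|$, so that $\Sigma_\pm\ge\Pi^2/2$. For $h>0$, Eq. (21) bounds the variational function of the measure (10) from below by

$$
\frac12\sum_\pm\Big[W_\kappa(\Sigma_\pm)-h\sqrt{2\Sigma_\pm}\Big].
$$

Equality requires $S=0$, and the minimum of the bound is attained by a state with $S=0$. Hence there are no bands, and $\Pi$ concentrates on the minimizers of $U(\Pi)-h\Pi$, where

$$
U(\Pi)=W_{2g/3}(\Pi^2/2). \tag{22}
$$

Now let $h\to0^+$. By Eq. (20), spontaneous rotation sets in discontinuously if and only if

$$
g\int_{\mathbf k}k^{-4}>\frac12 .
$$

This always holds in $d=3,4$, and in $d>4$ it locates a tricritical coupling. This proves (II).

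Equation (22) has the form of the Gaussian variational potential of $\phi^4$ theory, whose first-order transition is an artifact in equilibrium [12]. Here that form is exact. As a check, Eq. (19) gives

$$
U^{(4)}(0)=g_1\frac{1-2\alpha}{1+\alpha},\qquad \alpha=g\int_{\mathbf k}\frac1{(k^2+\mu)^2},
$$

which is the resummed vertex $g_{1,c}$ of Ref. [1].

Let $\mu_s$ and $\mu_r=g\Pi^2/3$ be the dampings of the coexisting static and rotating phases. Equation (19) and the equality of the two minima give

$$
\tau_c=\mu_s+g\Delta(\mu_s)=g\Delta(\mu_r)-\frac{\mu_r}2,\qquad
\int_{\mu_s}^{\mu_r}\mu\,(1+g\Delta')\,d\mu=\frac34\mu_r^2. \tag{23}
$$

*Three dimensions –* For $g\ll\Lambda$ we have $\Delta=\sqrt\mu/4\pi$. Set $\mu=\mu_1x^2$ with $\mu_1=(g/4\pi)^2$. Equation (23) becomes

$$
x_s+x_s^2=x_r-\tfrac12x_r^2,\qquad \tfrac13x_s^3+\tfrac12x_s^4=\tfrac13x_r^3-\tfrac14x_r^4 .
$$

The ratio of the two correlation lengths $\mu^{-1/2}$ is $R=x_r/x_s$. The first equation gives $x_s=2(R-1)/(R^2+2)$, and the second then gives

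$$
R^4-2R^3-6R^2-4R+2=0. \tag{24}
$$

The only root above one is $R\simeq3.813$. Thus

$$
\tau_c\simeq0.456\,\mu_1,\quad \mu_s\simeq0.116\,\mu_1,\quad \mu_r\simeq1.682\,\mu_1,\quad \Pi^2\simeq0.0320\,g. \tag{25}
$$

A Taylor expansion around $\Pi=0$ cannot converge to these values. With $y=(\tau+g\Pi^2/2)/\mu_1$, Eq. (19) reads $\mu/\mu_1=\frac12+y-\sqrt{\frac14+y}$. At coexistence the series in $g\Pi^2/2\mu_1$ has radius of convergence $0.706$, while the rotating minimum lies at $2.52$.

*Four dimensions –* Here $\Delta=\mu\ln(1+\Lambda^2/\mu)/16\pi^2$. For small $g$, Eq. (23) gives $\mu_s/\mu_r=O(g)$ and

$$
\Pi^2\simeq\frac{3\Lambda^2}{g}\exp\Big(-\frac{8\pi^2}{g}-\frac12\Big).
$$

### C. Traveling bands for $g_2<0$ or $g_2>g_1$

We have $\partial_S\mathcal G=\mu-\kappa S-\eta\Pi^2$ and $\eta-2a=2b(b-3a)/9\kappa$. Equation (14) can therefore be written as

$$
\frac h\Pi=\frac{2b(b-3a)}{9\kappa}\Pi^2+\frac{b-3a}3S+\partial_S\mathcal G. \tag{26}
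$$

Increasing $S$ is always allowed, so $\partial_S\mathcal G\ge0$ at a minimum. This proves Eq. (3) for $b>3a$, and for $b<0$ when $S=0$.

Now let $b<0$ and $S>0$. Then $\mathcal G$ is strictly concave in $\mathbf P$, so a minimum has $|\mathbf P|=S$. On this sphere only the term $2b\,\mathbf j\cdot\mathbf P$ varies, so $\mathbf j\cdot\mathbf P\ge0$. Stationarity under a common rescaling of $S$ and $\mathbf P$ gives

$$
\partial_S\mathcal G=(a-b)S-2b\,\frac{\mathbf j\cdot\mathbf P}{S}\ge(a-b)S. \tag{27}
$$

The last two terms of Eq. (26) then sum to at least $2|b|S/3$. This completes the proof of Eq. (3).

We used only local minimality, so metastable minima of $\mathcal G$ obey Eq. (3) as well. The uniformly rotating solution $\mu=2a\Pi^2$, $S=0$ still solves the self-consistency equations. However, it has $\partial_S\mathcal G<0$, so no extensive barrier protects it against bands.

It remains to find what happens at $\Pi=0$.

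For $b>3a$, Eq. (21) gives $\min\mathcal G=\min W_\kappa$. In $d=3,4$, the intensity $S$ therefore jumps at $\tau_c(\kappa)>0$. Below that point $\mathbf P=0$, so the state consists of two counterpropagating square waves of equal intensity.

For $b<0$, a state with $S>0$ has $|\mathbf P|=S$. It is a single square wave, which selects a direction in space. In App. C we show that at weak coupling in $d=3,4$ it appears discontinuously, at some $\tau>\tau_c(2g/3)$. This completes the proof of (III).

*Validity –* Reference [1] takes $L\to\infty$ before $v\to\infty$. The agreement of the quartic vertex is a check, but we have not proved that the limits commute. In samples much larger than $v/\mu$, nucleation and front motion may shift the transitions and alter the band pattern.

For $g_1\ne g_2$, a free $\Pi$ breaks detailed balance. Our results for these couplings concern fixed $\Pi$. They do not exclude a time-dependent $\Pi$, and they do not locate the onset of rotation for $0\le g_2<g_1$. Finally, Eq. (1) contains no amplitude fluctuations or vortices, so it does not describe the melting scenario.

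## VI. Consequences for O(N) models

### A. The $O(2)$ Langevin model

The starting point of Ref. [1] is

$$
\big[\partial_t^2+(2\gamma+u\rho-Z\nabla^2)\partial_t+r+\lambda\rho+u'\partial_t\rho-v^2\nabla^2\big]\boldsymbol\phi=\text{noise},\qquad \rho=\boldsymbol\phi^2 .
$$

Put $\phi_1+i\phi_2=\sqrt\rho\,e^{i\vartheta}$ and $\rho_0=-r/\lambda$. To second order in derivatives, the radial equation is

$$
\lambda(\rho-\rho_0)=(\partial_t\vartheta)^2-v^2(\nabla\vartheta)^2 .
$$

To third order, the angular equation is

$$
\partial_t^2\vartheta-v^2\nabla^2\vartheta+\big[2\gamma+u\rho-Z\nabla^2+Z(\nabla\vartheta)^2\big]\partial_t\vartheta=\text{noise}.
$$

Eliminating $\rho$ and setting $\theta=\sqrt{\rho_0}\,\vartheta$ yields Eq. (1). In our units ($Z=1$), the bare couplings are

$$
a=\frac{u}{\lambda\rho_0},\qquad b=-a+\frac1{\rho_0v^2},\qquad g\rho_0v^2=1+\frac{2uv^2}\lambda. \tag{28}
$$

Reference [1] expects the jump to rotation when interactions act before the order melts, which means $g\rho_0v^2\gg1$. By Eq. (28), $b<0$ as soon as $g\rho_0v^2>3$. That whole regime therefore falls under (III).

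### B. $O(N>2)$ case

For $N>2$, Ref. [1] drops the vertices caused by the curvature of the sphere $\boldsymbol\phi^2=\rho_0$, under the same condition $g\rho_0v^2\gg1$. These vertices also multiply the fast terms $\partial_t^2$ and $v^2\nabla^2$, and so they produce resonant collisions between Goldstone waves. In $d=3$, to leading order in $v$, their two-loop contribution to the damping at momentum $q$ is (App. D)

$$
\Gamma_2(q)\simeq-\frac{N-2}{24\pi}\,\frac{q}{\rho_0^2v^3\delta},\qquad \delta/v\ll q\ll\sqrt\delta. \tag{29}
$$

This is an antidamping. For $q$ of order $\sqrt\delta$, its size relative to $\delta$ is $\rho_0^{-2}v^{-3}\delta^{-3/2}$. That exceeds the square of the melting parameter $(\rho_0v^2\sqrt\delta)^{-1}$ by the large factor $v/\sqrt\delta$.

Neglecting the curvature at the first-order scale $\delta\sim g^2$ thus requires the stronger condition $(g\rho_0v^2)^2\gg v/g$. Unlike (I)–(III), this is a perturbative result. It does not determine the state that forms when the condition fails.

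## VII. Conclusions

Fast propagation near a CEP reduces the $O(2)$ phase dynamics to one-dimensional rays, coupled only through their total intensity and flux. This makes the steady state computable. It turns the fluctuation-induced first-order transition into an exact result, extends it to $d=4$, and fixes its universal amplitudes for $g_1=g_2$.

The solution also shows that melting and rotation do not exhaust the possibilities. Outside the window $0\le g_2\le g_1$, the transition leads to traveling bands with no mean rotation. For $g_2<0$ they carry a macroscopic flux $\mathbf J$, which gives a direct test in simulations. The main open problems are the opposite order of limits and the collision-dominated regime for $N>2$.

## Appendix A: Averaging

*Generic tori –* A primitive momentum has length $L^{-1}(m^TGm)^{1/2}$, where $m$ is an integer vector and $G$ is a positive matrix fixing the shape of the torus. We call the torus generic if these lengths, one for each pair $\pm m$, are rationally independent.

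Almost every $G$ is generic. Suppose an integer relation held on a set of positive measure. By analyticity it would hold for all $G$. For nonparallel $m$ the linear forms $m^TGm$ are not proportional, so they have distinct zeros along a suitable line of matrices. Each square root then has its own branch point, and all coefficients must vanish. There are only countably many relations to exclude.

*Resonances –* The drifts of $\psi_{\mathbf k}$ and $\Pi$ are spatial averages of products of at most four factors $e^{ins_m}$. Let $N_m$ be the total harmonic of ray $m$ in such a product. On a generic torus, the time average vanishes unless $N_m+N_{-m}=0$ for each pair $\pm m$.

Under this condition, a pair with $N_m\neq0$ uses at least two factors, so there are at most two such pairs. The spatial average then requires $\sum_{\text{pairs}}2N_m\mathbf k_m=0$. This is impossible for one vector or for two nonparallel ones. Only products with all $N_m=0$ survive, which is the average over independent angles.

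*Convergence –* This step is the standard argument [9]. The noise in Eq. (6) is $\zeta_{\mathbf k}=e^{ivkt}\xi_{\mathbf k}/\sqrt2$. It has unit variance, and its only other correlation, $\langle\zeta_{\mathbf k}\zeta_{-\mathbf k}\rangle$, oscillates as $e^{2ivkt}$. The time integrals of the $\zeta_{\mathbf k}$ thus converge in law to independent complex Brownian motions. By Skorokhod's representation theorem we may take this convergence to be almost sure.

Fix initial values of $(\Pi,\psi)$. In the two gradient cases of Sec. III B the averaged solution exists for all times, because the potential is confining. Along it, the integral of the nonresonant drift tends to zero on bounded time intervals, by the Riemann-Lebesgue lemma. The drift is locally Lipschitz uniformly in $v$. Gronwall's inequality then gives convergence of the exact solution to the averaged one.

## Appendix B: Proof of the variational principle

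*Two inequalities –* Let $\chi=2g\Pi/3\kappa$. Since $\overline{f_m}=0$,

$$
\frac{2g}3\Pi\,\overline{f_m^3}+\frac\kappa2\big(\overline{f_m^4}-3I_m^2\big)=-\kappa I_m^2-\eta\Pi^2I_m+\frac\kappa2D_m, \tag{B1}
$$

where $D_m=\overline{(f_m^2+\chi f_m-I_m)^2}\ge0$. For any $I_m>0$ the roots of $y^2+\chi y-I_m$ have opposite signs. A square wave of zero mean that takes these two values has intensity $I_m$ and $D_m=0$.

Next, for any set of rays with total intensity $S$ and flux $\mathbf P$,

$$
2\sum_mI_m^2\le\sum_{m,m'}(1+\mathbf e_m\!\cdot\mathbf e_{m'})I_mI_{m'}=S^2+\mathbf P^2. \tag{B2}
$$

Equality holds exactly when only one ray, or one pair of opposite rays, is occupied.

Applied to all rays, Eqs. (B1) and (B2) bound the quartic part of $\mathcal H$ from below by

$$
aC^2+\frac{b-a}2\mathbf J^2\ge\min(a,\kappa/2)\,C^2 .
$$

They bound $\mathcal H$ itself in the same way, up to a term linear in $C$. We may therefore restrict to $C\le C_*$. The discarded weight is below $e^{-KV}$, with $K$ arbitrarily large for large $C_*$.

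For the measure (10) the same bounds hold with $C+\Pi^2/2$ in place of $C$. All estimates below are uniform for bounded $\Pi$, so they cover that measure too.

*Upper bound on the weight –* The light rays contribute $O(L^{-1/4})$ to the last sum in Eq. (9). Using Eqs. (B1) and (B2) for the heavy rays gives

$$
\mathcal H\ge\frac1V\sum_{\text{light}}k^2|\psi_{\mathbf k}|^2+(\mathcal G-\Phi)+\frac\kappa2\sum_{\text{heavy}}D_m-O(L^{-1/4}). \tag{B3}
$$

A ray contains $O(L)$ modes, so $\max f_m^2\le O(L)\,I_m$ by the Cauchy-Schwarz inequality. Hence there are $O(L^{3/2})$ heavy rays, containing $O(L^{5/2})$ modes. Summing over their choice and integrating over their amplitudes costs a factor $\exp[O(L^{5/2}\ln L)]$. This is $e^{o(V)}$ for $d\ge3$.

For the light modes, fix any $\mu>|\boldsymbol\nu|$ and insert

$$
1=e^{V(\mu c+\boldsymbol\nu\cdot\mathbf j)}\exp\Big[-\sum_{\text{light}}(\mu+\boldsymbol\nu\cdot\hat{\mathbf k})|\psi_{\mathbf k}|^2\Big].
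$$

In a small neighborhood of a given $(c,\mathbf j)$, Gaussian integration bounds their weight by $\exp[-V(\ell-\mu c-\boldsymbol\nu\cdot\mathbf j-\epsilon)]$, with $\epsilon$ arbitrarily small. We choose $(\mu,\boldsymbol\nu)$ nearly optimal in Eq. (11) and cover the compact range of $(c,\mathbf j,S,\mathbf P)$ by finitely many such neighborhoods. Any closed set $A$ then has weight at most $\exp[-V\inf_A\mathcal G+o(V)]$.

*Lower bound on the weight –* We use the Gibbs-Bogoliubov inequality with independent complex Gaussians of variance $n(\mathbf k)$. Here $n$ is bounded above and away from zero, and is continuous for $\mathbf k\ne0$.

On two fixed opposite rays we add nonzero means. These are trigonometric polynomials approximating the square waves above, with intensities $(S\pm|\mathbf P|)/2$. Lattice directions are dense, so any $\mathbf P$ can be approximated. The gradient cost of the means is $O(L^{-2})$.

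The random part of each $f_m$ has variance $O(L^{1-d})$, and these variances have a bounded sum. Their contribution to the last sum in Eq. (9) therefore vanishes in the limit, as do the variances of $C$ and $\mathbf J$. The free energy is thus at most $\mathcal G$, with $\Phi$ replaced by

$$
\tilde\Phi(c,\mathbf j)=\inf\Big\{\int_{\mathbf k}(k^2n-1-\ln n)\ :\ \int_{\mathbf k}(1,\hat{\mathbf k})\,n=(c,\mathbf j)\Big\}.
$$

This function is convex and finite on $|\mathbf j|<c$. Minimizing pointwise in $n$ shows that $\inf(\tilde\Phi+\mu c+\boldsymbol\nu\cdot\mathbf j)$ equals $\ell$ for $\mu\ge|\boldsymbol\nu|$ and $-\infty$ otherwise. By convex duality $\tilde\Phi=\Phi$ there, while $\Phi=\infty$ on the boundary $|\mathbf j|=c$. This proves Eq. (13) and exponential concentration on the minimizers.

*Torque and band shape –* The two bounds match, so $\sum_{\text{heavy}}D_m$ and the slack in Eq. (B2) tend to zero, with exponentially small tails. This is the sense in which the heavy rays form one or two square waves. By the Cauchy-Schwarz inequality,

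$$
\Big|\sum_{\text{heavy}}\big(\overline{f_m^3}+\chi I_m\big)\Big|\le\Big(S\sum_{\text{heavy}}D_m\Big)^{1/2}\to0 .
$$

Hence $\kappa\sum_m\overline{f_m^3}\to-\frac23g\Pi S$, and Eq. (8) gives Eq. (14).

## Appendix C: Discontinuity for $g_2<0$

Let $\Pi=0$ and $-a<b<0$. Then $2|b|<g$ and $2g/3<2a<g$. Write $\tau_1=\tau_c(2g/3)$, and let $\mu_s$ be the corresponding solution of Eq. (23). The static isotropic state has $\mathcal G=W_\sigma(0)$, which does not depend on $\sigma$.

Trial states with $\mathbf j=0$ and $|\mathbf P|=S$ give $\mathcal G=W_{2a}(S)$. For $S>0$ this is below $W_{2g/3}(S)$. The static isotropic state is therefore not a minimizer at $\tau_1$, or slightly above it.

For $\delta\ge0$, on the other hand, every minimizer has $S=0$. Indeed, the derivative of $\mathcal G$ under a rescaling of $(S,\mathbf P)$ is

$$
\mu S+\boldsymbol\nu\cdot\mathbf P-\kappa(S^2+\mathbf P^2). \tag{C1}
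$$

By Eq. (15) this is at least $\kappa(3CS-2S^2)$, which is positive for $S>0$.

It remains to exclude small positive values of $S$. Take a minimizer at any $\tau\ge\tau_1$. Jensen's inequality in Eq. (16) gives $c\ge c_0-\Delta(\mu)$. Hence $\mu+g\Delta(\mu)\ge\tau$, and so $\mu\ge\mu_s$. With $z$ the cosine between $\mathbf k$ and $\boldsymbol\nu$, Eq. (16) also gives

$$
|\mathbf j|=|\boldsymbol\nu|\int_{\mathbf k}\frac{z^2}{(k^2+\mu)^2-\boldsymbol\nu^2z^2}\le|\boldsymbol\nu|\,\frac{\Delta(2\mu)}{2\mu d}.
$$

Since $\Delta(\mu)/\mu$ decreases,

$$
2|b||\mathbf j|\le Q|\boldsymbol\nu|,\qquad Q=\frac{g\Delta(2\mu_s)}{2\mu_sd}.
$$

As $g\to0$, $Q$ tends to $\sqrt2/(6x_s)\simeq0.69$ in $d=3$ and to $1/8$ in $d=4$. So $Q<1$ at weak coupling, and Eq. (15) yields $|\boldsymbol\nu|\le2|b|S/(1-Q)$.

If $S=0$, the minimizer is therefore the static isotropic state. If $S>0$, the expression (C1) vanishes, which gives $\mu\le|\boldsymbol\nu|+2\kappa S$ and

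$$
S\ge\frac{\mu_s}{2\kappa+2|b|/(1-Q)}.
$$

Thus $S$ jumps by at least this amount at some $\tau>\tau_1$.

## Appendix D: Two-loop damping for $N>2$

We first set $v=1$. Goldstone waves on the sphere scatter with the on-shell amplitude [13]

$$
\mathcal M=\rho_0^{-1}\big(\mathsf s\,\delta_{ij}\delta_{kl}+\mathsf t\,\delta_{ik}\delta_{jl}+\mathsf u\,\delta_{il}\delta_{jk}\big),
$$

where the Mandelstam variables obey $\mathsf s+\mathsf t+\mathsf u=0$. Summing $|\mathcal M|^2$ over three of the $(N-1)$-valued indices gives $(N-2)(\mathsf s^2+\mathsf t^2+\mathsf u^2)/\rho_0^2$. The collinear $1\leftrightarrow3$ processes have $\mathcal M=0$.

For weakly damped waves, the on-shell two-loop damping is the loss coefficient of the four-wave collision integral [14],

$$
\Gamma_2(q)=\frac1{4q}\int\prod_{i=1}^3\frac{d^3k_i}{(2\pi)^32k_i}\,(2\pi)^4\delta^{(4)}(q+k_1-k_2-k_3)\sum|\mathcal M|^2\,(n_1n_2+n_1n_3-n_2n_3).
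$$

Here $n_i=1/(k_i\gamma_i)$ is the Gaussian occupation, with $\gamma_i=\delta+k_i^2$.

For $q\ll\sqrt\delta$ the other three momenta are nearly collinear, with $k_2=wk_1$ and $k_3=(1-w)k_1$. The two-body phase space is $dw/8\pi$. The angular average of $\mathsf s^2+\mathsf t^2+\mathsf u^2$ is $\frac{32}3q^2k_1^2(1-w+w^2)$. The occupation factor becomes

$$
n_1n_2n_3\,(k_2^3+k_3^3-k_1^3)=-\frac3{\gamma_1\gamma_2\gamma_3}.
$$

With $(k_2,k_3)=\sqrt\delta\,(x,y)$ we obtain

$$
\Gamma_2(q)\simeq-\frac{(N-2)\,q}{4\pi^3\rho_0^2\,\delta}\int_0^\infty\!\!\int_0^\infty\frac{(x^2+xy+y^2)\,dx\,dy}{(1+x^2)(1+y^2)\,[1+(x+y)^2]} .
$$

The integrand is even and symmetric under permutations of $x$, $y$ and $-x-y$. The quadrant therefore contributes one sixth of the integral over the plane. The numerator is half the sum of the three factors in the denominator, minus $3/2$. The plane integral is thus $\frac32\pi^2-\frac32\cdot\frac{\pi^2}3=\pi^2$.

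Restoring $v$ gives $v^4$ from $|\mathcal M|^2$, $v^{-4}$ from the four frequency factors, $v^{-1}$ from the resonance condition and $v^{-2}$ from the occupations. This yields Eq. (29).

## References

[1] C. P. Zelle, R. Daviet, A. Rosch and S. Diehl, Phys. Rev. X **14**, 021052 (2024); arXiv:2304.09207.

[2] R. Hanai and P. B. Littlewood, Phys. Rev. Research **2**, 033018 (2020).

[3] M. Fruchart, R. Hanai, P. B. Littlewood and V. Vitelli, Nature **592**, 363 (2021).

[4] S. A. Brazovskii, Sov. Phys. JETP **41**, 85 (1975); P. C. Hohenberg and J. B. Swift, Phys. Rev. E **52**, 1828 (1995).

[5] M. Fruchart and V. Vitelli, *Nonreciprocal many-body physics*, arXiv:2602.11111.

[6] S. Liu, P. B. Littlewood and R. Hanai, *Critical scaling in one-dimensional non-reciprocal matter*, arXiv:2503.14384.

[7] R. Daviet, C. P. Zelle, A. Rosch and S. Diehl, Phys. Rev. Lett. **132**, 167102 (2024); R. Daviet, C. P. Zelle, A. Asadollahi and S. Diehl, Phys. Rev. Lett. **135**, 047101 (2025); C. P. Zelle, G. John, O. Supple, R. Daviet and S. Diehl, arXiv:2608.13666.

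[8] D. Hardt *et al.*, *Propelling ferrimagnetic domain walls by dynamical frustration*, Nat. Commun. **16**, 3829 (2025).

[9] G. Huang and S. Kuksin, *Averaging and mixing for stochastic perturbations of linear conservative systems*, arXiv:2206.00605; S. Kuksin and A. Maiocchi, arXiv:1309.5022. The method goes back to Krylov, Bogolyubov and Khasminskii.

[10] J. B. Keller and S. Kogelman, SIAM J. Appl. Math. **18**, 748 (1970); S. C. Chikwendu and J. Kevorkian, SIAM J. Appl. Math. **22**, 235 (1972).

[11] A. Gordon and B. Fischer, Phys. Rev. Lett. **89**, 103901 (2002); O. Gat, A. Gordon and B. Fischer, arXiv:cond-mat/0311241.

[12] S.-J. Chang, Phys. Rev. D **12**, 1071 (1975); **13**, 2778 (1976).

[13] S. Weinberg, Phys. Rev. Lett. **17**, 616 (1966).

[14] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).
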